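\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_{p}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\bf On the coefficients of surjectivity of quotients of manifolds\\ by cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Menet's theorem on the integral cohomology of the quotient of a compact K\"ahler manifold by a group of prime order. The proof applies Borel localization to one cohomology class at a time, and uses neither lattice theory nor a resolution of singularities. It works for every prime and every smooth action, and it yields a formula for the coefficients of surjectivity in all degrees.
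\end{abstract}

\centerline{\small AMS Classification 2020: 55N10, 55N91, 14F45}

\section{Introduction}

Let $G=\langle g\rangle$ be a group of prime order $p$ acting smoothly on a compact connected manifold $X$ without boundary, and let $\pi:X\to X/G$ be the quotient map. We write $F=\Fix G$ for the fixed locus and put $\sigma=1+g+\dots+g^{p-1}\in\Z[G]$. The integral cohomology of $X/G$ is related to that of $X$ by Smith's transfer $\pi_*:H^*(X,\Z)\to H^*(X/G,\Z)$, which satisfies
\begin{equation}\label{transfer}
\pi_*\pi^*=p\id,\qquad \pi^*\pi_*=\sigma
\end{equation}
(see \cite{Smith,AP}). By the first identity, the group
$$Q^k:=\frac{H^k(X/G,\Z)}{\pi_*H^k(X,\Z)+\text{torsion}}$$
is an $\F$-vector space. Its dimension $\alpha_k(X)$ is the \emph{$k$-th coefficient of surjectivity} of \cite{Menet}. When it vanishes, the torsion-free part of $H^k(X/G,\Z)$ can be read off from the action of $G$ on $H^k(X,\Z)$.

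The main theorem of \cite{Menet} is the following criterion. A fixed point of a holomorphic action is called \emph{simple} if the eigenvalues of $g$ on the tangent space that differ from $1$ are all equal.

\begin{thm}[{\cite[Theorem 1.1]{Menet}}]\label{MenetThm}
Suppose that $X$ is a compact K\"ahler manifold with $\dim_{\mathbb C}X=n$, that $G$ acts holomorphically, and that $p\leq 19$. Denote by $c$ the complex codimension of $F$, and suppose that:
\begin{itemize}
\item[(i)] neither $H^*(X,\Z)$ nor $H^*(F,\Z)$ has $p$-torsion,
\item[(ii)] the spectral sequence $E_2^{r,s}=H^r(G,H^s(X,\F))\Rightarrow H^{r+s}_G(X,\F)$ degenerates at $E_2$,
\item[(iii)] every fixed point is simple,
\item[(iv)] $c\geq \frac n2+1$.
\end{itemize}
Then $\alpha_k(X)=0$ whenever $2n-2c+1\leq k\leq 2c-1$.
\end{thm}

Menet blows up $F$ to resolve the singularities of $X/G$. He then compares the discriminants of two orthogonal sublattices in the cohomology of the resolution. This requires the classification of $\Z[G]$-lattices, Poincar\'e duality, and a bound on the torsion in the cohomology of $(X\smallsetminus F)/G$. In the later paper \cite{MenetToric} he removes the restriction $p\leq19$. There he also treats arbitrary isolated fixed points on compact complex manifolds, again through discriminants, with toric blow-ups in place of ordinary ones. These are the closest earlier results, and we know of no other proof of Theorem \ref{MenetThm}.

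We obtain Theorem \ref{MenetThm} from a more precise statement. The fixed locus embeds in $X/G$, so restriction followed by reduction modulo $p$ defines a map
$$\rho_k:H^k(X/G,\Z)\longrightarrow H^k(F,\F).$$

\begin{thm}\label{Main}
Let a group $G$ of prime order $p$ act smoothly on a compact connected manifold $X$. Suppose that:
\begin{itemize}
\item[(i)] $H^*(X,\Z)$ has no $p$-torsion,
\item[(ii)] the spectral sequence $E_2^{r,s}=H^r(G,H^s(X,\F))\Rightarrow H^{r+s}_G(X,\F)$ degenerates at $E_2$.
\end{itemize}
Then, for every $k$,
$$\alpha_k(X)\leq\dim_{\F}\Image\rho_k,$$
with equality if $H^k(F,\Z)$ has no $p$-torsion. In particular, $\alpha_k(X)=0$ for all $k>\dim_{\mathbb R}F$.
\end{thm}

In Theorem \ref{MenetThm} we have $\dim_{\mathbb R}F=2n-2c$, so that theorem is contained in the last assertion. The K\"ahler condition, the bound on $p$, the condition on $H^*(F,\Z)$, conditions (iii) and (iv), and the upper bound on $k$ are not needed for it.

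The idea is as follows. A class $y$ on $X/G$ defines an equivariant class on $X$. If $y$ vanishes on $F$, localization shows that this equivariant class is killed by a generator of $H^e(BG,\F)$ for $e$ large and even. Since the spectral sequence degenerates, $\pi^*y$ then lies in the image of $\sigma$ modulo $p$. An invariant integral class with this property lies in the image of $\sigma$ over $\Z$, and \eqref{transfer} concludes.

The tools are classical. Localization is due to Borel \cite{Borel} (see also Quillen \cite{Quillen}). Comparing $M^G/\sigma M$, for $M=H^k(X)$, with the cohomology of the fixed locus goes back to Swan \cite{Swan}; this method is used, for instance, in \cite{Edmonds}, \cite{Sikora}, \cite{BNS} and recently \cite{WangLi}. Our contribution is to apply it to the classes that come from $X/G$.

Section \ref{Equivariant} recalls, with proofs, two standard lemmas on equivariant cohomology. Section \ref{Proof} proves Theorem \ref{Main}, and then shows that the argument also covers the numerical variant \cite[Theorem 6.1]{Menet} of Theorem \ref{MenetThm}. Section \ref{Examples} contains two examples. No result of \cite{Menet} or \cite{MenetToric} is used in the proofs.

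\section{Reminders on equivariant cohomology}\label{Equivariant}

In this section all cohomology groups of spaces have coefficients in $\F$, and $d=\dim_{\mathbb R}X$. For a $G$-space $Y$, we put $Y_G=EG\times_GY$ and $H^*_G(Y)=H^*(Y_G)$. This is a module over $H^*(BG)=H^*(G,\F)$, functorially in $Y$.

\subsection{The spectral sequence}

The cohomology of $G$ with coefficients in an $\F[G]$-module $M$ is that of the complex
\begin{equation}\label{periodic}
M\xrightarrow{\ g-1\ }M\xrightarrow{\ \sigma\ }M\xrightarrow{\ g-1\ }M\xrightarrow{\ \sigma\ }\cdots
\end{equation}
starting in degree $0$ \cite[III.1]{Brown}. We fix once and for all an even integer $e>d+1$. Then $H^e(G,M)=M^G/\sigma M$, naturally in $M$. Let $u\in H^e(G,\F)=\F$ be the class of $1$. For $m\in M^G=H^0(G,M)$, the cup product $u\cdot m$ is the image of $u$ under the map of coefficients $\F\to M$, $1\mapsto m$. Therefore
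\begin{equation}\label{cup}
u\cdot m\ \text{ is the class of $m$ in }\ H^e(G,M)=M^G/\sigma M.
\end{equation}

The spectral sequence in Theorem \ref{Main} is the Leray--Serre spectral sequence of the bundle $X\xrightarrow{\,i\,}X_G\to BG$. We use two of its basic properties \cite[Chapter 5]{McCleary}. It is multiplicative, with $H^*(G,\F)$ acting on $E_2$ by cup product. Its edge map $H^k_G(X)\to E_2^{0,k}=H^k(X)^G$ is $i^*$.

\begin{lemma}\label{leading}
Suppose that $E_2^{e,k}=E_\infty^{e,k}$. If $a\in H^k_G(X)$ satisfies $ua=0$, then $i^*a\in\sigma H^k(X)$.
\end{lemma}

\begin{proof}
By multiplicativity, $ua$ lies in the $e$-th step of the filtration of $H_G^{e+k}(X)$, and its image in $E_\infty^{e,k}$ is represented by $u\cdot i^*a\in E_2^{e,k}$. The two hypotheses thus give $u\cdot i^*a=0$ in $E_2^{e,k}$. Now apply \eqref{cup} with $M=H^k(X)$.
\end{proof}

\subsection{Localization}

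\begin{lemma}[Borel]\label{localization}
The restriction $H^m_G(X)\to H^m_G(F)$ is an isomorphism for $m>d+1$.
\end{lemma}

\begin{proof}
Let $U$ be an invariant open tubular neighbourhood of $F$ \cite[Theorem VI.2.2]{Bredon}, so that $H^*_G(U)=H^*_G(F)$, and let $V=X\smallsetminus F$. Since $p$ is prime, $G$ acts freely on $V$. Hence, for $W=V$ or $W=U\cap V$, the map $W_G\to W/G$ is a bundle with contractible fibre $EG$ over a manifold of dimension $d$. So $H^m_G(W)=0$ for $m>d$. The Mayer--Vietoris sequence of $X_G=U_G\cup V_G$ gives the result.
\end{proof}

\section{Proof of the main theorem and consequences}\label{Proof}

\subsection{Proof of Theorem \ref{Main}}\label{MainProof}

Let $y\in\Ker\rho_k$, and let $\overline y\in H^k(X/G,\F)$ be its reduction modulo $p$. We show that $y$ vanishes in $Q^k$.

Let $\varphi:X_G\to X/G$ be the natural projection and put $a=\varphi^*\overline y\in H^k_G(X,\F)$. The restriction of $\varphi$ to $F_G=BG\times F$ factors through $F\subset X/G$, where $\overline y$ vanishes. So $a$ restricts to zero on $F_G$, and therefore $ua$ does too. As $ua$ has degree $e+k>d+1$, Lemma \ref{localization} gives $ua=0$. Since $\varphi\circ i=\pi$, hypothesis (ii) and Lemma \ref{leading} yield
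$$\pi^*\overline y=i^*a\in\sigma H^k(X,\F).$$

By hypothesis (i), we have $H^k(X,\F)=H^k(X,\Z)/pH^k(X,\Z)$. Hence there are $x,z\in H^k(X,\Z)$ with
$$\pi^*y=\sigma x+pz.$$
Both $\pi^*y$ and $\sigma x$ are invariant, so $p(gz-z)=0$. By (i) again, $z$ is invariant, and so $pz=\sigma z$. Thus
$$\pi^*y=\sigma(x+z)=\pi^*\pi_*(x+z).$$
Applying $\pi_*$ and using \eqref{transfer}, we get $p\,\bigl(y-\pi_*(x+z)\bigr)=0$. So $y$ vanishes in $Q^k$, as claimed.

It follows that $Q^k$ is a quotient of $H^k(X/G,\Z)/\Ker\rho_k\simeq\Image\rho_k$, which is the stated inequality. If $k>\dim_{\mathbb R}F$, then $H^k(F,\F)=0$ and so $\alpha_k(X)=0$. This already proves Theorem \ref{MenetThm}.

For the equality, suppose that $H^k(F,\Z)$ has no $p$-torsion. We must check that $\rho_k$ kills transfers and torsion classes. For $x\in H^k(X,\Z)$, we have
$$(\pi_*x)|_F=(\pi^*\pi_*x)|_F=(\sigma x)|_F=p\,x|_F,$$
which is zero modulo $p$. A torsion class restricts to an element of $H^k(F,\Z)$ of order prime to $p$, and such an element is divisible by $p$. Hence $\rho_k$ induces an isomorphism $Q^k\simeq\Image\rho_k$. \qed

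\subsection{The numerical hypothesis}

Let $\ell_q^*(X)$ be the number of Jordan blocks of size $q$ of $g$ acting on $H^*(X,\F)$. In \cite[Theorem 6.1]{Menet}, Theorem \ref{MenetThm} is proved with (ii) replaced by the inequality
\begin{equation}\label{numerical}
\dim_{\Q}H^*(F,\Q)\geq\sum_{1\leq q<p}\ell_q^*(X).
\end{equation}
This version follows too, by the usual dimension count of Smith theory (compare \cite[Corollary 4.3]{BNS} and the degeneration criteria of \cite{MenetToric}).

\begin{prop}
Theorem \ref{Main} remains true when hypothesis (ii) is replaced by \eqref{numerical}.
\end{prop}

\begin{proof}
Section \ref{MainProof} uses (ii) only through the equality $E_2^{e,k}=E_\infty^{e,k}$. So it is enough to show that $E_2=E_\infty$ in every total degree $m>d+1$.

In $\F[G]$ we have $\sigma=(g-1)^{p-1}$. In each positive degree, the cohomology of \eqref{periodic} therefore has dimension $1$ if $M$ is a Jordan block of size less than $p$, and vanishes if $M$ is a block of size $p$. Since $m-s>0$ for all $s\leq d$, we obtain
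$$\sum_s\dim E_2^{m-s,s}=\sum_{1\leq q<p}\ell_q^*(X).$$
On the other hand, Lemma \ref{localization}, the K\"unneth formula and the universal coefficient theorem give
$$\sum_s\dim E_\infty^{m-s,s}=\dim H^m(BG\times F,\F)=\dim H^*(F,\F)\geq\dim_{\Q} H^*(F,\Q).$$
Each $E_\infty^{m-s,s}$ is a subquotient of $E_2^{m-s,s}$, so \eqref{numerical} forces them to be equal.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Sharpness of the bound on the degree}

\begin{ex}
Let $1\leq c\leq n$ and $X=(\mathbb P^1)^c\times\mathbb P^{n-c}$. Let $g$ act on each of the first $c$ factors by multiplication by a primitive $p$-th root of unity, and trivially on the last one. Then $F$ consists of $2^c$ copies of $\mathbb P^{n-c}$. The ring $H^*(X,\F)$ is generated by Chern classes of $G$-equivariant line bundles, so the spectral sequence degenerates by the Leray--Hirsch theorem.

The projection $X\to\mathbb P^{n-c}$ factors through $X/G$ and is an isomorphism on each component of $F$. Hence $\rho_{2n-2c}\neq0$, and Theorem \ref{Main} gives
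$$\alpha_{2n-2c}(X)\neq0,\qquad \alpha_k(X)=0\ \text{ for } k>2n-2c.$$
For $p=2$ and $c\geq\frac n2+1$, all the hypotheses of Theorem \ref{MenetThm} hold, so its lower bound on $k$ is optimal. For $p\geq3$ and $2\leq c<n$, there are fixed points that are neither simple nor isolated.
\end{ex}

\subsection{Manifolds of $K3^{[2]}$-type}

\begin{cor}
Let $G$ be a group of automorphisms of prime order $p\notin\{2,5,23\}$ of a manifold $X$ of $K3^{[2]}$-type. Then $\alpha_k(X)=0$ for all $k>\dim_{\mathbb R}\Fix G$.
\end{cor}

\begin{proof}
The group $H^*(X,\Z)$ is torsion-free by \cite{Markman}. For these primes, the spectral sequence degenerates at $E_2$ by \cite[Theorem 1.1]{BNS}. So Theorem \ref{Main} applies.
\end{proof}

In particular, $\alpha_2(X)=\alpha_4(X)=0$ for the symplectic automorphisms of order $3$ and $11$ with finitely many fixed points. This is the vanishing on which the computation of the Beauville--Bogomolov lattices in \cite[Theorems 1.2 and 1.3]{Menet} rests.

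\end{document}
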